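\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vr}[2]{\mathrm{VR}(#1;#2)}
\newcommand{\vro}[2]{\mathrm{VR}_{<}(#1;#2)}
\newcommand{\vrm}[2]{\mathrm{VR}^{\mathrm m}(#1;#2)}
\newcommand{\cech}[2]{\check{\mathrm C}(#1;#2)}

\begin{document}

\title[The growth of Vietoris--Rips complexes of spheres]{Equivariant cohomology and the growth of\\ Vietoris--Rips complexes of spheres}
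\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Vietoris--Rips metric thickening of the circle is homotopy equivalent to a sphere at every scale $r<\pi$.
We prove two theorems about what happens in higher dimensions.
First, for every $n\ge2$ and every $0<r<\pi$, the total mod $2$ Betti number of the Vietoris--Rips complex, the Vietoris--Rips metric thickening, and the \v{C}ech complex of $S^n$ is at least $c_n/(\pi-r)$.
In particular, none of these spaces is a homology sphere at any scale close to $\pi$.
The proof uses the circle action, Smith theory, and the number of generators of a Fadell--Husseini index.
Second, we determine the persistent equivariant cohomology of the antipodal action on $\vrm{S^n}{r}$, and of the $S^3$ action on $\vrm{S^3}{r}$, with mod $2$ coefficients and up to a change of scale of size $O((\pi-r)^{3/2})$.
The part that persists is a truncated polynomial ring.
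\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we use equivariant cohomology to study the ordinary homotopy types of Vietoris--Rips and \v{C}ech complexes of spheres at large scales.
Adams, Lagoda, Moy, Sadovek, and De Saha~\cite{PEC} computed the persistent equivariant cohomology of the Vietoris--Rips thickenings of the circle.
They asked for the homotopy types of the Vietoris--Rips thickenings and \v{C}ech complexes of $S^n$, and whether equivariant information could help to find them~\cite[Questions~5 and~6]{PEC}.
We show that the group action forces these homotopy types to become arbitrarily complicated, already for the $2$-sphere.

The setup is as follows.
We give $S^n$ the geodesic metric $d$, of diameter $\pi$.
The \emph{Vietoris--Rips complex} $\vr{S^n}{r}$ has a simplex for each finite set of diameter at most $r$, and $\vro{S^n}{r}$ has one for each finite set of diameter less than $r$.
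The \emph{metric thickening} $\vrm{S^n}{r}$ has the same points as $\vr{S^n}{r}$, regarded as probability measures with the optimal transport metric~\cite{AAF}.
The \emph{\v{C}ech complex} $\cech{S^n}{r}$ is the nerve of the family of all balls of radius $r$ in $S^n$; these may be taken all open or all closed.
Cohomology has coefficients in $\F$ throughout, and we write
\[
\beta(Z)=\sum_{i\ge0}\dim H^i(Z;\F)\in\{0,1,2,\ldots,\infty\}
\]
for the total Betti number of a space $Z$.

For every $r<\pi$, the thickening $\vrm{S^1}{r}$ is homotopy equivalent to an odd sphere~\cite{Moy}, so that $\beta=2$.
The Vietoris--Rips and \v{C}ech complexes of the circle are also odd spheres, except possibly at a discrete set of scales~\cite{AA}.
Our main theorem says that no higher-dimensional sphere behaves in this way.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a constant $c_n>0$ with the following property.
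If $0<r<\pi$, and if $X$ is any of the spaces $\vr{S^n}{r}$, $\vro{S^n}{r}$, $\vrm{S^n}{r}$, or $\cech{S^n}{r}$, then
\[
\beta(X)\ \ge\ \frac{c_n}{\pi-r}.
\]
\end{theorem}

The bound holds at every scale, critical or not.
It follows that each finite complex, and in particular each sphere, can occur as the homotopy type of $X$ only for $r$ bounded away from $\pi$, with a bound that depends only on $n$ and the number of cells.

Our second theorem identifies the part of the picture for the circle that does carry over.
With $\F$ coefficients, the ring $H^*_{S^1}(\vrm{S^1}{r})$ is a truncated polynomial ring~\cite{PEC}.
On every sphere, the same is true of the classes that survive a small change of scale.
Let $G$ be one of the groups $\Z/2$, $S^1$, $S^3$ of unit real numbers, complex numbers, or quaternions.
It acts on $S^n$ by scalar multiplication when $n+1$ is divisible by $1$, $2$, $4$, respectively, and $H^*(BG)=\F[u]$ with $\deg(u)=1$, $2$, $4$.

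\begin{theorem}\label{thm:persistent}
For every $n\ge1$ there are constants $C_n,\delta_n>0$ with the following property.
If $\pi-\delta_n<r<\pi$ and $r'\ge r+C_n(\pi-r)^{3/2}$, then the image of
\[
H^*_G(\vrm{S^n}{r'})\longrightarrow H^*_G(\vrm{S^n}{r})
\]
is the subring $\F[u]/(u^{h(r)})$ generated by $u$.
\end{theorem}

Here $h(r)$ is the least exponent for which $u^{h(r)}$ vanishes on $\vrm{S^n}{r}$.
It has order $(\pi-r)^{-n}$, by the packing and covering arguments of~\cite{ABF}.
The case $G=S^3$, $n=3$ gives an asymptotic mod $2$ answer to the question about $\vrm{S^3}{r}$ in~\cite[Question~7]{PEC}.
Together, the two theorems show that many short-lived equivariant classes are present at every large scale.

\begin{corollary}\label{cor:codim}
For $n\ge2$, the image in Theorem~\ref{thm:persistent} has codimension at least $\frac{c_n}{2(\pi-r)}-1$.
\end{corollary}

Let us place these results in context.
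For $n\ge2$, the known homotopy types lie at or near the first critical scale $\arccos(\frac{-1}{n+1})$; see Katz~\cite{Katz} and Adamaszek, Adams, and Frick~\cite{AAF}.
At larger scales, Adams, Bush, and Virk~\cite{ABV} bound the connectivity of $\vr{S^n}{r}$ by covering numbers and deduce that the homotopy type changes infinitely often.
See~\cite{AJM} for \v{C}ech complexes.
The $\Z/2$ coindex is studied in~\cite{ABF,GHBUVR,LMW1,LMW2}, and M\'emoli and Wang~\cite{MW} study the critical values of the diameter function and their accumulation.
These results locate the first nonzero homotopy group, or the scales at which changes can happen.
To our knowledge, it was not known whether the total Betti number of $\vro{S^2}{r}$ is bounded, or whether this complex is a sphere at scales arbitrarily close to $\pi$.
We do not determine the individual homotopy types, and we do not claim that the rate in Theorem~\ref{thm:main} is sharp.

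In Section~\ref{sec:index}, we recall the Fadell--Husseini index and bound its number of generators by a Betti number.
In Section~\ref{sec:smith}, we derive the form of Smith theory that we need for infinite-dimensional spaces.
Section~\ref{sec:guess} explains informally why the natural extension of the result for the circle must fail.
In Section~\ref{sec:main}, we reduce Theorem~\ref{thm:main} to two propositions about a finite model, which we prove in Sections~\ref{sec:fixed} and~\ref{sec:compare}.
Section~\ref{sec:persistent} contains the proofs of Theorem~\ref{thm:persistent} and Corollary~\ref{cor:codim}, and Section~\ref{sec:conclusion} lists open questions.

\section{What is \ldots the Fadell--Husseini index?}\label{sec:index}

Let $G$ be a finite group, let $Z$ be a $G$-space, and let $H^*_G(Z)=H^*(EG\times_GZ)$.
The \emph{Fadell--Husseini index}~\cite{FH} of $Z$ is the homogeneous ideal
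\[
I_G(Z)=\ker\big(H^*(BG)\to H^*_G(Z)\big).
\]
We will work with a module that surjects onto it.
Let $CZ$ be the cone on $Z$, which is a point if $Z$ is empty, and set
\[
M_G(Z)=H^*_G(CZ,Z),\qquad \varphi\colon M_G(Z)\longrightarrow H^*_G(CZ)=H^*(BG).
\]
By the exact sequence of the pair, the image of $\varphi$ is $I_G(Z)$.
The kernel of $\varphi$ is naturally isomorphic, with a shift in degree, to the cokernel of $H^*(BG)\to H^*_G(Z)$.

We identify a nontrivial character $\chi\colon G\to\{\pm1\}$ with its class in $H^1(BG)$.
Let $S_\chi^{k-1}$ be the unit sphere in $\R^k$, with $G$ acting through $\chi$.
The following properties are standard.
\begin{enumerate}
\item[(I1)] A $G$-map $Z\to Z'$ induces a map $M_G(Z')\to M_G(Z)$ that commutes with $\varphi$.
Hence $I_G(Z')\subseteq I_G(Z)$.
\item[(I2)] For a join, $I_G(Z)\,I_G(Z')\subseteq I_G(Z*Z')$.
\item[(I3)] The Thom isomorphism identifies $M_G(Z*S^{k-1}_\chi)$ with a shift of $M_G(Z)$, and it identifies restriction to $Z$ with multiplication by $\chi^k$.
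Hence $I_G(Z*S_\chi^{k-1})=\chi^kI_G(Z)$.
\item[(I4)] The Gysin sequence $M_G(Z)\xrightarrow{\ \chi\ }M_G(Z)\to M_{\ker\chi}(Z)$ is exact.
So is the corresponding sequence for $H^*_G(Z)$.
\end{enumerate}

The index is usually used, through (I1), to rule out equivariant maps.
We use it to bound Betti numbers from below.

\begin{lemma}\label{lem:generators}
Let $V=\Z/2\times\Z/2$, and let $Z$ be a nonempty $V$-space with $\beta(Z)<\infty$.
Then $I_V(Z)$ can be generated by $\beta(Z)-1$ elements.
\end{lemma}

\begin{proof}
Write $H^*(BV)=\F[x,y]$ and $\Gamma=\ker y$, so that $H^*(B\Gamma)=\F[x]$.
By (I4), the space $M_\Gamma(Z)/xM_\Gamma(Z)$ embeds in $H^*(CZ,Z)$, which has dimension $\beta(Z)-1$.
By the graded Nakayama lemma, $M_\Gamma(Z)$ can be generated by $\beta(Z)-1$ elements.
Since $\F[x]$ is a principal ideal domain, so can each of its submodules.
By (I4) again, $M_V(Z)/yM_V(Z)$ is such a submodule.
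A second use of Nakayama's lemma gives the same bound for $M_V(Z)$, and hence for its quotient $I_V(Z)$.
\end{proof}

\section{What is \ldots Smith theory in infinite dimensions?}\label{sec:smith}

If a finite $2$-group $P$ acts on a finite complex $K$, then Smith's inequality says that $\beta(K^P)\le\beta(K)$.
This inequality fails for general infinite-dimensional spaces, and Vietoris--Rips complexes of spheres are infinite-dimensional.
We will use the following substitute.
It is a formal consequence of Lannes' theory of homotopy fixed points.

\begin{proposition}\label{prop:smith}
Let $G$ be a finite abelian $2$-group, and let $P$ be a subgroup with $V=G/P\cong\Z/2\times\Z/2$.
Let $K\to X\to K'$ be $G$-maps of path-connected spaces, where $K$ and $K'$ are finite $G$-complexes and $\beta(X)<\infty$.
Suppose that $K^P$ is nonempty.
Then there is a homogeneous ideal $J\subseteq H^*(BV)$, generated by at most $\beta(X)$ elements, with
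\[
I_V\big((K')^P\big)\subseteq J\subseteq I_V(K^P).
\]
\end{proposition}

We first state the results that we use.
In this section, spaces are replaced by their singular simplicial sets.
A space is \emph{$2$-finite} if it has finitely many components, each with finitely many nontrivial homotopy groups, all of which are finite $2$-groups.
Let $C=\Z/2$ and $H^*(BC)=\F[w]$.
If $Z$ is a $2$-finite $C$-space, then its homotopy fixed point space $Z^{hC}=\mathrm{Map}(EC,Z)^C$ is again $2$-finite.

Lannes' functor $\Fix$ goes from unstable $H^*(BC)$-modules over the Steenrod algebra to unstable modules.
It is left adjoint to $H^*(BC)\otimes-$, so it commutes with direct limits.
For every $C$-space $Z$ there are natural maps
\begin{equation}\label{eq:fix}
\Fix\,H^*_C(Z)\longrightarrow H^*(Z^{hC})\longrightarrow H^*(Z^C).
\end{equation}
\begin{enumerate}
\item[(L1)] Let $Z$ be connected, with finite-dimensional cohomology in each degree.
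There is a tower of $2$-finite spaces $Z_s$ under $Z$, functorial in $Z$, with $\varinjlim H^*(Z_s)\cong H^*(Z)$.
One takes $Z_s$ to be the $s$-th Postnikov section of the $s$-th stage of the Bousfield--Kan tower~\cite{BK,DFS}; see also~\cite{Morel}.
\item[(L2)] If $Z$ is $2$-finite, then the first map in~\eqref{eq:fix} is an isomorphism.
If $Z$ is a finite $C$-complex, then the composite is an isomorphism~\cite[Chapter~4]{Lannes}.
\item[(L3)] If an unstable $H^*(BC)$-module $N$ is finitely generated over $\F[w]$, then the unit $N\to H^*(BC)\otimes\Fix\,N$ becomes an isomorphism after inverting $w$~\cite{DW,LZ}.
Thus $\dim\Fix\,N$ is the rank of $N$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:smith}]
For a tower of spaces, define cohomology, equivariant cohomology, and the modules $M$ as direct limits.
Define $\beta$ and the index from these as before.
Direct limits are exact, so (I1), (I4), and Lemma~\ref{lem:generators} remain true for towers.

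Choose subgroups $1=P_0\subset P_1\subset\dots\subset P_m=P$, each of index two in the next.
For $Z=X$ or $Z=K'$, the group $G$ acts on the tower $\{Z_s\}$ by functoriality.
Let $W^i(Z)$ be the tower of $G/P_i$-spaces $\{\mathrm{Map}(EG,Z_s)^{P_i}\}_s$.
Put $C=P_{i+1}/P_i$.
By transitivity of homotopy fixed points, the map $W^{i+1}(Z)=W^i(Z)^C\to W^i(Z)^{hC}$ is a termwise weak equivalence.
Hence all of these towers consist of $2$-finite spaces, and (L2) gives
\begin{equation}\label{eq:step}
H^*(W^{i+1}(Z))\cong\Fix\,H^*_C(W^i(Z)).
\end{equation}

We have $\beta(W^0(X))=\beta(X)$ by (L1).
By (I4), the module $H^*_C(W^i(X))$ can be generated by $\beta(W^i(X))$ elements.
So~\eqref{eq:step} and (L3) give $\beta(W^{i+1}(X))\le\beta(W^i(X))$, and therefore $\beta(W^m(X))\le\beta(X)$.
By Lemma~\ref{lem:generators}, the ideal $J=I_V(W^m(X))$ has at most $\beta(X)$ generators.

Next we claim that $(K')^{P_i}\to W^i(K')$ induces an isomorphism in cohomology.
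For $i=0$ this is (L1).
If it holds for $i$, then the Serre spectral sequence shows that the map is an isomorphism on $H^*_C$.
Applying $\Fix$, and using~\eqref{eq:step} and the second half of (L2), we obtain the claim for $i+1$.
For $i=m$, the spectral sequence now gives an isomorphism on $H^*_V$, so $I_V(W^m(K'))=I_V((K')^P)$.
The two inclusions follow from the $V$-maps $K^P\to W^m(X)\to W^m(K')$.
\end{proof}

\section{An incorrect guess for $\vrm{S^n}{r}$}\label{sec:guess}

This section is motivation and is not used in the proofs.
By~\cite{PEC}, each thickening $\vrm{S^1}{r}$ with $r<\pi$ is $S^1$-homotopy equivalent to the unit sphere of the representation with weights $1,3,\ldots,2k+1$, for some $k$.
This representation is the space of harmonics of odd degree at most $2k+1$.
One might guess that $\vrm{S^n}{r}$ returns, at a sequence of scales tending to $\pi$, to the unit sphere in a space of odd spherical harmonics.

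To see what goes wrong, take $n=2$ and $r=\pi-\delta$.
Let the cyclic group $C_p$ rotate $S^2$ about its axis, where $p$ is a power of $2$ and $\pi/p\le\delta/2$.
The fixed set of $C_p$ carries two commuting involutions, namely the antipodal map $\tau$ and the rotation $\rho$ by the angle $\pi/p$.
Neither $\tau$ nor $\tau\rho$ has a fixed point there, because the support of a fixed measure would contain a nearly antipodal pair.
On a representation sphere, both would therefore act as $-1$, and $\rho$ would act trivially.
So the fixed sets of $C_p$ and $C_{2p}$ would agree.

These fixed sets are in fact quite different.
A point of the first is a configuration of positive and negative points in a hemisphere modulo $C_p$, in which opposite signs stay $\delta$ apart.
This quotient is a thin tube.
By zigzagging between opposite sides of the tube, the signs can alternate more often than they can along a meridian.
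The tube for $C_{2p}$ is half as wide, and it allows about a constant times $1/\delta$ fewer alternations.
We will show that a fixed proportion of the extra alternations each require a new generator of the index.
Proposition~\ref{prop:smith} then converts these generators into Betti numbers.

\section{Betti numbers of $\vrm{S^n}{r}$}\label{sec:main}

Throughout Sections~\ref{sec:main}--\ref{sec:compare}, we fix $n\ge2$ and write $\delta=\pi-r$.
Since $\beta\ge1$ for every nonempty space, we may assume that $\delta$ is smaller than a constant depending only on $n$.

\subsection{Background and notation}

Regard $S^n$ as a subset of $\C\times\R^{n-1}$, and let the circle group act on the factor $\C$.
Let
\[
\Sigma=\{(s,v)\in S^n: s\in\R,\ s\ge0\},
\]
which is half of an $(n-1)$-sphere.
We write $s(b)$ for the first coordinate of $b\in\Sigma$.
Each $z\in S^n$ equals $e^{i\theta}b$ for a unique $b\in\Sigma$, which we call its \emph{base point}.
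The map $z\mapsto b$ is $1$-Lipschitz.
Let $\vartheta(z)$ be the distance from $z$ to the pole $(0,\ldots,0,1)$; it is invariant under the circle group.

Choose a power $p$ of $2$ with
\begin{equation}\label{eq:p}
\delta/4<\pi/p\le\delta/2.
\end{equation}
Write $C_m\subset S^1$ for the cyclic group of order $m$, and set
\[
G=C_{2p}\times\langle\tau\rangle,\qquad P=C_p,\qquad V=G/P=\langle\rho,\tau\rangle\cong\Z/2\times\Z/2,
\]
where $\tau$ has order two and $\rho$ is the class of $e^{i\pi/p}$.
We have $H^*(BV)=\F[x,y]$, where $x$ is the character with kernel $\langle\rho\rangle$ and $y$ is the character with kernel $\Gamma=\langle\tau\rho\rangle$.

For a metric space $S$, the \emph{signed complex} $B(S;\delta)$ has vertex set $S\times\{+,-\}$.
A finite set of vertices is a simplex if $d(z,z')>\delta$ whenever it contains $(z,+)$ and $(z',-)$.
This is a flag complex, known in combinatorics as a box complex.
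On signed complexes $\tau$ acts by exchanging the signs.
On Vietoris--Rips complexes and thickenings it acts by the antipodal map.

We treat two cases together.
\begin{itemize}
\item In the \emph{Vietoris--Rips case}, $X$ is $\vr{S^n}{r}$, $\vro{S^n}{r}$, or $\vrm{S^n}{r}$, and we let $A=\{\vartheta\le\frac\pi2-\delta\}$.
\item In the \emph{\v{C}ech case}, we let $X=B(S^n;\delta)$ and $A=\{|\vartheta-\frac\pi2|\ge\delta\}$.
For closed balls, we use the inequality $d(z,z')\ge\delta$ in the definition of this $X$.
\end{itemize}
In both cases $X$ is a path-connected $G$-space.
The following lemma shows that $\beta(X)=\beta(\cech{S^n}{r})$ in the second case.
It is well known for box complexes of finite graphs~\cite{Csorba}.

\begin{lemma}
In the \v{C}ech case, $X$ is homotopy equivalent to the suspension of $\cech{S^n}{r}$.
\end{lemma}

\begin{proof}
The complex $X$ is the union of the full simplex $X_+$ on the positive vertices and the union $X_-$ of the closed stars of the negative vertices.
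Since $X$ is a flag complex, a finite intersection of these stars is the star of a simplex.
So $X_-$ is contractible by the nerve lemma.
A finite set $\sigma$ of positive vertices lies in $X_-$ exactly when some point $z$ is at distance greater than $\delta$ (at least $\delta$, for closed balls) from all of $\sigma$.
This says that $-z$ lies in all the balls of radius $r$ centered in $\sigma$.
Hence $X_+\cap X_-=\cech{S^n}{r}$.
\end{proof}

We now define the finite model.
Let $\eta>0$ be small, depending on $n$ and $\delta$.
Choose a finite set $F_0\subset A\cap\Sigma$ and a multiple $q$ of $2p$ such that every point of $A$ is at distance less than $\eta$ from $F=C_q\cdot F_0$.
Then every point of $A\cap\Sigma$ is at distance less than $\eta$ from $F_0$.
Set
\[
K=B(F;\delta),\qquad Y=K^P.
\]
The complex $K$ is a connected finite $G$-complex, and $Y$ is a nonempty $V$-space.

Finally, fix a positive integer
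\begin{equation}\label{eq:T}
T\le a_n\,\delta^{2-n}
\end{equation}
such that every band $\Sigma\cap\{\alpha\le\vartheta\le\alpha+4\delta\}$ can be covered by $T$ sets of diameter at most $\delta/4$.
This is possible with $a_n$ depending only on $n$, because such a band lies within $4\delta$ of a round $(n-2)$-sphere of radius at most $1$.

\subsection{The two steps}

The first step describes the index of $Y$.

\begin{proposition}\label{prop:ideal}
Let $\eta$ be small enough, and let $I=I_V(Y)$.
There are integers $h,h',N\ge0$ such that
\begin{enumerate}
\item[(a)] $x^h\in I$ and $x^{h'}y^N\in I$,
\item[(b)] $h-h'\ge a_n'\,\delta^{1-n}$, where $a_n'>0$ depends only on $n$, and
\item[(c)] $x^{2T}I\subseteq(x^h)+yI$.
\end{enumerate}
\end{proposition}

The second step compares $X$ with $K$.

\begin{proposition}\label{prop:compare}
Let $\eta$ be small enough.
There is a finite $G$-complex $L$ with $x^T\in I_V(L^P)$, and there are $G$-maps $K\to X\to K*L$.
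\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\beta(X)<\infty$.
Since $(K*L)^P=Y*L^P$, property (I2) gives $x^TI\subseteq I_V((K*L)^P)$.
By Proposition~\ref{prop:smith}, there is a homogeneous ideal $J$ with at most $\beta(X)$ generators such that
\[
x^TI\subseteq J\subseteq I.
\]
By (a), we have $x^{h+T}\in J$.
Consider the module $Q=J/(x^{h+T})$.

As an $\F[y]$-module, $Q$ lies in the finitely generated free module $\F[x,y]/(x^{h+T})$, so it is free.
By (a), it contains the independent elements $x^iy^N$ for $h'+T\le i<h+T$.
Therefore
\[
\dim Q/yQ\ge h-h'.
\]
On the other hand, (c) gives
\[
x^{3T}J\subseteq x^{3T}I\subseteq(x^{h+T})+yx^TI\subseteq(x^{h+T})+yJ.
\]
So $Q/yQ$ is a module over $\F[x]/(x^{3T})$ with at most $\beta(X)$ generators, and $\dim Q/yQ\le3T\beta(X)$.
Using (b) and~\eqref{eq:T}, we conclude that
\[
\beta(X)\ge\frac{h-h'}{3T}\ge\frac{a_n'}{3a_n}\cdot\frac1\delta.\qedhere
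\]
\end{proof}

\section{Equivariant cohomology of the fixed complex $Y$}\label{sec:fixed}

In this section we prove Proposition~\ref{prop:ideal}.
A point of $Y=K^P$ is a convex combination of uniform measures on signed $P$-orbits.
This identifies $Y$ with the signed complex $B(F/P;\delta)$, where the distance between two orbits is the least distance between their points.

\subsection{Thin bands}

We begin with a lemma that is also used in Section~\ref{sec:compare}.

\begin{lemma}\label{lem:band}
Let $L$ be a finite $G$-invariant subcomplex of one of the following two kinds:
\begin{enumerate}
\item[(i)] $L\subseteq B(S^n;\frac{3\delta}4)$, and all its vertices lie over a band $\{\alpha\le\vartheta\le\alpha+4\delta\}$;
\item[(ii)] $L\subseteq\vro{S^n}{\pi-\frac{3\delta}4}$, and all its vertices lie in the band $\{|\vartheta-\frac\pi2|\le2\delta\}$.
\end{enumerate}
Then $x^T\in I_V(L^P)$.
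\end{lemma}

\begin{proof}
Cover the part of $\Sigma$ in the band by $T$ sets of diameter at most $\delta/4$.
Let $E_1,\ldots,E_T\subseteq S^n$ be their orbits under the circle group.
If $z,z'\in E_i$, then by~\eqref{eq:p} there is a $g\in P$ with $d(gz,z')\le\delta/4+\pi/p\le3\delta/4$.
In case (i), regard $E_i$ as a set of positive vertices.
In both cases it follows that no $P$-invariant simplex of $L$ meets both $E_i$ and $\tau E_i$.
Each vertex of $L$ lies in some $E_i$ or $\tau E_i$.
Hence the map
\[
L^P\longrightarrow\R^T,\qquad\mu\longmapsto\big(\mu(E_i)-\mu(\tau E_i)\big)_{i=1}^T
\]
has no zero.
It is invariant under $\rho$ and changes sign under $\tau$.
Normalizing gives a $V$-map $L^P\to S_x^{T-1}$, and the index of the target is $(x^T)$.
\end{proof}

\subsection{The zigzag complexes and property (a)}

For $m\in\{p,2p\}$, define the \emph{zigzag complex} $Y_m$ on the vertex set $F_0\times\{+,-\}$.
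A set of vertices is a simplex if
\begin{equation}\label{eq:zigzag}
d(b,e^{i\pi/m}b')>\delta
\end{equation}
whenever it contains $(b,+)$ and $(b',-)$.
In terms of Euclidean distances, \eqref{eq:zigzag} reads
\begin{equation}\label{eq:chord}
|b-b'|^2+g_m\,s(b)s(b')>D,\qquad\text{where } g_m=4\sin^2\tfrac{\pi}{2m}\ \text{ and }\ D=4\sin^2\tfrac\delta2.
\end{equation}
Let $\tau$ act on $Y_m$ by exchanging signs, and let $\rho$ act trivially.
Since $\pi/m\le\delta$, the vertices $(b,+)$ and $(b,-)$ are never adjacent, so $\tau$ acts freely.
As $Y_m$ is finite and $H^*_V(Y_m)=H^*_\Gamma(Y_m)[y]$, the index of $Y_m$ is generated by a power of $x$.
Define $h$ and $h'$ by
\[
I_V(Y_p)=(x^h),\qquad I_V(Y_{2p})=(x^{h'}).
\]

The distance $d(b,e^{i\theta}b')$ is even in $\theta$ and nondecreasing for $\theta\in[0,\pi]$.
So two $C_m$-orbits with base points $b$ and $b'$ are at distance at most $d(b,e^{i\pi/m}b')$, with equality for the orbits of $b$ and $e^{i\pi/m}b'$.
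The inequality shows that taking base points gives simplicial $V$-maps
\[
\pr\colon Y\longrightarrow Y_p\qquad\text{and}\qquad Y^\rho=B(F/C_{2p};\delta)\longrightarrow Y_{2p}.
\]
The equality shows that
\[
\sigma(b,+)=(Pb,+),\qquad\sigma(b,-)=(Pe^{i\pi/p}b,-)
\]
defines a simplicial map $\sigma\colon Y_p\to Y$.
The map $\sigma$ is equivariant for the subgroup $\Gamma=\langle\tau\rho\rangle$, though not for all of $V$.

\begin{proof}[Proof of Proposition~\ref{prop:ideal}(a)]
The map $\pr$ gives $x^h\in I$.
It also shows that $\tau$ and $\tau\rho$ have no fixed points in $Y$, so $V$ acts freely on $Y\setminus Y^\rho$.
Hence $H^*_V(Y,Y^\rho)\cong H^*(Y/V,Y^\rho/V)$ is finite-dimensional, and it is annihilated by some power $y^N$.
The class $x^{h'}$ vanishes on $Y^\rho$, so its image in $H^*_V(Y)$ comes from $H^*_V(Y,Y^\rho)$.
Thus $x^{h'}y^N\in I$.
\end{proof}

\subsection{Opening a hole and property (b)}

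Condition~\eqref{eq:chord} is weaker for $m=p$ than for $m=2p$.
The difference is enough to compress a region of $\Sigma$ by a factor independent of $\delta$.
This leaves a hole, which we fill with new vertices.

\begin{proof}[Proof of Proposition~\ref{prop:ideal}(b)]
By~\eqref{eq:p} we have $g_p\ge4\sin^2(\delta/8)\ge D/16$.
Also $g_{2p}=g_p/(4\cos^2\frac{\pi}{4p})\le g_p/2$.
Thus
\begin{equation}\label{eq:gain}
g_p-g_{2p}\ge D/32.
\end{equation}

Let $b_0=(\frac12,0,\ldots,0,\frac{\sqrt3}2)\in\Sigma$, and let $O\subset\Sigma$ be the closed ball of radius $\frac18$ about $b_0$.
Then $O\subset A$, and $s\ge\frac38$ on $O$.
Put $\varepsilon=10^{-4}$.
Define a function $\psi\colon\Sigma\to\Sigma$ to be the identity outside $O$.
Inside $O$, it moves a point at distance $t$ from $b_0$ radially outward to distance $\frac\varepsilon8+(1-\varepsilon)t$; for $b_0$ itself we choose any direction.

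The function $\psi$ has a left inverse that collapses the ball of radius $\frac\varepsilon8$ about $b_0$ to a point.
This left inverse is $(1-\varepsilon)^{-1}$-Lipschitz, so $d(\psi b,\psi b')\ge(1-\varepsilon)d(b,b')$.
Also, $\psi$ moves each point by at most $\frac\varepsilon8$.
Using the concavity of the sine function, we obtain
\[
|\psi b-\psi b'|\ge(1-\varepsilon)|b-b'|,\qquad s(\psi b)\ge(1-\varepsilon)s(b).
\]

Suppose that $b\in O$, and that $b,b'$ satisfy~\eqref{eq:chord} for $m=2p$.
We claim that
\begin{equation}\label{eq:slack}
|\psi b-\psi b'|^2+g_p\,s(\psi b)s(\psi b')\ge(1+\varepsilon)D.
\end{equation}
If $d(b,b')\ge2\delta$, then the first term alone is at least $(1-\varepsilon)^2\cdot4\sin^2\delta\ge2D$.
Otherwise $s(b),s(b')\ge\frac14$.
Then by~\eqref{eq:gain} the left side is at least $(1-\varepsilon)^2(D+\frac{D}{32\cdot16})\ge(1+\varepsilon)D$.

For $b\in F_0\cap O$, choose $\psi'b\in F_0$ within $\eta$ of $\psi b$.
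For $b\in F_0\setminus O$, let $\psi'b=b$.
When $\eta$ is small enough, \eqref{eq:slack} shows that $(b,\pm)\mapsto(\psi'b,\pm)$ is a simplicial map $Y_{2p}\to Y_p$.
For pairs with both points outside $O$, we only need $g_p\ge g_{2p}$.

The ball of radius $\frac\varepsilon{16}$ about $b_0$ in $\Sigma$ has dimension $n-1$.
It therefore contains $k\ge a_n'\delta^{1-n}$ points of $F_0$ with mutual distances greater than $\delta$.
If $\delta+\eta<\frac{\varepsilon}{16}$, these points are also at distance greater than $\delta$ from the image of $\psi'$.
With both signs, they span the boundary of a cross-polytope in $Y_p$.
So our map extends to a $V$-map
\[
Y_{2p}*S_x^{k-1}\longrightarrow Y_p.
\]
By (I1) and (I3), we get $h\ge h'+k$.
\end{proof}

\subsection{Sweeping and property (c)}

We now compare the identity of $Y$ with the $\Gamma$-map $\sigma\circ\pr$.
We pass from one to the other by moving a thin band across the sphere.
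Cutting along a band costs a factor $x^T$.
Although about $1/\delta$ bands are needed, these costs do not accumulate.

\begin{lemma}\label{lem:sweep}
For every $c\in M_\Gamma(Y)$ we have $x^{2T}c=x^{2T}\,\pr^*\sigma^*c$.
\end{lemma}

\begin{proof}
For a $\Gamma$-invariant set $S$ of vertices of $Y$, let $Y[S]$ be the induced subcomplex.
Let $U_S\subseteq Y$ be the open set of points that give positive mass to $S$.
It deformation retracts equivariantly onto $Y[S]$, so we may write
\[
M(S)=H^*_\Gamma(CY,U_S)\cong M_\Gamma(Y[S]).
\]
Restriction to $M(\emptyset)=\F[x]$ is the map $\varphi$.
Since $U_{S\cup S'}=U_S\cup U_{S'}$, we have relative cup products
\[
M(S)\otimes M(S')\longrightarrow M(S\cup S').
\]
They are associative, commutative, and compatible with restriction in each variable.
In particular, a product is unchanged if one factor is restricted to a smaller vertex set, provided that the union of the vertex sets stays the same.

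Fix an integer $m>\pi/\delta+1$.
For $0\le j\le m$, let $S_j$ be the set of vertices with $(j-1)\delta\le\vartheta<j\delta$, and let $S_j^c$ be its complement.
These sets partition the vertices, and $S_0$ and $S_m$ are empty.
By Lemma~\ref{lem:band}(i), restricted to $\Gamma$, there are classes $u_j\in M(S_j)$ with $\varphi(u_j)=x^T$.

Define $f_j$ on $S_j^c$ to be $\sigma\circ\pr$ on the sets $S_i$ with $i<j$, and the identity on the sets $S_i$ with $i>j$.
Both of these maps are simplicial and preserve $\vartheta$.
Two vertices on opposite sides of $S_j$ have values of $\vartheta$ that differ by more than $\delta$, so their images are adjacent in $Y$.
Hence $f_j\colon Y[S_j^c]\to Y$ is a simplicial $\Gamma$-map.
Set
\[
c_j=f_j^*c\smile u_j\in M_\Gamma(Y).
\]
Then $c_0=x^Tc$ and $c_m=x^T\pr^*\sigma^*c$.

The maps $f_j$ and $f_{j+1}$ agree on $S_j^c\cap S_{j+1}^c$.
So $f_j^*c$ and $f_{j+1}^*c$ have the same restriction $\gamma_j\in M(S_j^c\cap S_{j+1}^c)$.
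Consider the product $f_j^*c\smile u_j\smile u_{j+1}\in M_\Gamma(Y)$.
Restricting its last factor to the empty set shows that it equals $x^Tc_j$.
Restricting instead its first factor to $S_j^c\cap S_{j+1}^c$ shows that it equals $\gamma_j\smile u_j\smile u_{j+1}$.
The same argument applies with $j$ and $j+1$ exchanged, so
\[
x^Tc_j=\gamma_j\smile u_j\smile u_{j+1}=x^Tc_{j+1}.
\]
Therefore $x^Tc_0=x^Tc_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ideal}(c)]
Let $f\in I$.
Write $f=\varphi(e)$ with $e\in M_V(Y)$, and let $c\in M_\Gamma(Y)$ be the restriction of $e$.
We have $V=\Gamma\times\langle\rho\rangle$, and $\rho$ acts trivially on $Y_p$.
So the restriction $M_V(Y_p)\to M_\Gamma(Y_p)$ is onto, and we can choose $e_0\in M_V(Y_p)$ that restricts to $\sigma^*c$.
By Lemma~\ref{lem:sweep}, the class $x^{2T}(e-\pr^*e_0)$ restricts to zero in $M_\Gamma(Y)$.
By (I4), it equals $ye_1$ for some $e_1\in M_V(Y)$.
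Applying $\varphi$ gives
\[
x^{2T}f=x^{2T}\varphi(e_0)+y\,\varphi(e_1).
\]
Here $\varphi(e_0)\in I_V(Y_p)=(x^h)$ and $\varphi(e_1)\in I$.
\end{proof}

\section{Equivariant maps $K\to X\to K*L$}\label{sec:compare}

We pass to finite complexes by a partition of unity, as in~\cite{AMMW,GHBUVR}.
Let $E\subset S^n$ be finite.
To a point $z$ at distance less than $\eta$ from $E$, assign the probability measure on $E$ whose weight at $e$ is proportional to $\max\{\eta-d(z,e),0\}$.
Extend this rule linearly to measures, keeping the signs in a signed complex.
We call the resulting map \emph{rounding to $E$}.
It moves mass by less than $\eta$, and it commutes with every isometry that preserves $E$.
It is continuous on simplicial complexes.
If it is defined at every point of $S^n$, then the weights are continuous functions on $S^n$, so it is also continuous on metric thickenings.

Rounding worsens the scale slightly.
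To repair this, we cut out a band around the equator and expand the rest of the sphere.

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
In the \v{C}ech case, $K$ is a subcomplex of $X$.
In the Vietoris--Rips case, we map $(z,\pm)$ to $\pm z$.
Two points of $A$ are at distance at most $\pi-2\delta<r$.
If $d(z,z')>\delta$, then $d(z,-z')<r$.
So we obtain a $G$-map $K\to X$ in both cases.

For the second map, assume that $\eta<\delta/8$.
Choose a finite set $E\subset S^n$, invariant under $C_{2p}$ and the antipodal map, such that every point of $S^n$ is at distance less than $\eta$ from $E$.
Rounding to $E$ gives a $G$-map $X\to X'$.
Here $X'=\vro{E}{r+2\eta}$ in the Vietoris--Rips case, and $X'=B(E;\delta-2\eta)$ in the \v{C}ech case.

Let $L\subseteq X'$ be the subcomplex induced on the vertices with $|\vartheta-\frac\pi2|<2\delta$, and let $K_1$ be the subcomplex induced on the other vertices.
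Both are $G$-invariant, and $X'\subseteq K_1*L$.
By Lemma~\ref{lem:band}, we have $x^T\in I_V(L^P)$.
It remains to construct a $G$-map $K_1\to K$.

Define $A'$ in the same way as $A$, with $2\delta$ in place of $\delta$.
Then $K_1$ is a subcomplex of $B(A';\delta-2\eta)$.
In the Vietoris--Rips case, we identify the vertex $\pm z$, for $z\in A'$, with $(z,\pm)$.
Let
\[
\lambda=\frac{\pi/2-\delta}{\pi/2-2\delta}>1,
\]
and let $\Lambda\colon A'\to A$ move each point along its meridian so that its distance to the nearer pole is multiplied by $\lambda$.
This map commutes with the circle group.
At distance $t$ from the pole, it stretches the radial direction by $\lambda$ and the other directions by $\sin(\lambda t)/\sin t>1$.
The caps of $A$ are geodesically convex, so $\Lambda$ strictly increases the distance between distinct points of the same cap.
Points of different caps have images at distance at least $2\delta$.

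Thus $d(\Lambda z,\Lambda z')>\delta$ whenever $d(z,z')\ge\delta$.
By compactness, for all sufficiently small $\eta$,
\[
d(z,z')\ge\delta-2\eta\quad\Longrightarrow\quad d(\Lambda z,\Lambda z')\ge\delta+2\eta\qquad(z,z'\in A').
\]
Applying $\Lambda$ and then rounding to $F$ therefore gives a $G$-map $K_1\to B(F;\delta)=K$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Persistent equivariant cohomology of $\vrm{S^n}{r}$}\label{sec:persistent}

In this section $n\ge1$.
We first treat the antipodal action.
Write $H^*(B\Z/2)=\F[w]$ and $M=M_{\Z/2}$, and call a $\Z/2$-map \emph{odd}.
Let
\[
Q(Z)=\ker\big(\varphi\colon M(Z)\to\F[w]\big).
\]
Recall that $Q(Z)$ is the quotient of $H^*_{\Z/2}(Z)$ by the subring generated by $w$, up to a shift.
So we must show that the inclusion of thickenings induces zero on $Q$.
We do this by factoring the inclusion through a join of many small complexes.

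\subsection{Joins of small complexes}

\begin{lemma}\label{lem:join}
Let $K_1,\ldots,K_m$ be finite free $\Z/2$-complexes with $w^k\in I_{\Z/2}(K_i)$ for every $i$.
Let $Z=K_1*\dots*K_m$.
Then the restriction $Q(Z*S_w^{k-1})\to Q(Z)$ is zero.
\end{lemma}

The point of the lemma is that the exponent $k$ does not grow with $m$.

\begin{proof}
By (I3), the image of the restriction is $w^kQ(Z)$.
Since $Z$ is finite and free, $Q(Z)$ is a torsion module.
So it suffices to show that $w^k$ annihilates the torsion submodule of $M(Z)$.

Let $R=\F[\Z/2]$, and let $\mathcal C(Z)$ be the cellular chain complex of $(CZ,Z)$.
Then $M(Z)=\mathrm{Ext}^*_R(\mathcal C(Z),\F)$.
Moreover $\mathcal C(Z)=\mathcal C(K_1)\otimes\dots\otimes\mathcal C(K_m)$, where the tensor products are over $\F$ and carry the diagonal action.

The ring $R$ is local, with radical spanned by $1+\tau$.
Hence a minimal free resolution of $\mathcal C(K_i)$ has the form $R\otimes W_*$, with differential $(1+\tau)\otimes\alpha$ for some linear map $\alpha\colon W_*\to W_{*-1}$.
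The module $M(K_i)$ is the graded dual of $W_*$, with $w$ acting by the transpose of $\alpha$.
So a decomposition of $M(K_i)$ into cyclic graded $\F[w]$-modules gives a decomposition of the resolution.
A summand $\F[w]$ gives a shifted resolution of the trivial module $\F$.
A summand $\F[w]/(w^j)$ gives a shift of the complex $\mathcal P_j=(R\to\dots\to R)$ with $j$ terms.

Now $M(K_i)$ is an extension of the free rank one module $I_{\Z/2}(K_i)$ by $Q(K_i)$.
The latter is a quotient of $H^*_{\Z/2}(K_i)$, so it is annihilated by $w^k$.
Thus $\mathcal C(K_i)$ is quasi-isomorphic to the direct sum of one shift of $\F$ and of shifts of complexes $\mathcal P_j$ with $j\le k$.
Taking tensor products, $\mathcal C(Z)$ is quasi-isomorphic to the direct sum of one shift of $\F$ and of complexes $\mathcal P_j\otimes\mathcal D$ with $j\le k$ and $\mathcal D$ bounded.

The complex $\mathcal P_j\otimes\mathcal D$ has a filtration with $j$ quotients, each a shift of $R\otimes\mathcal D$.
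This last complex is induced from the trivial group, so $w$ acts as zero on $\mathrm{Ext}^*_R(R\otimes\mathcal D,\F)$.
Hence $w^j$ annihilates $\mathrm{Ext}^*_R(\mathcal P_j\otimes\mathcal D,\F)$.
The remaining summand of $M(Z)$ is free.
\end{proof}

\subsection{Shrinking Voronoi cells}

For the rest of this section, distances between points of $S^n$ are Euclidean unless they are scale parameters.
Let $0<\ell<\frac12$, and let $\mathcal N\subset S^n$ be a maximal centrally symmetric set with mutual distances at least $\ell$.
Every point of $S^n$ is within $\ell$ of $\mathcal N$.
Choose a nearest point $c(z)\in\mathcal N$ for each $z$, with $c(-z)=-c(z)$.
For $0\le t\le1$, define an odd function
\[
f_t(z)=\frac{z+t\,c(z)}{|z+t\,c(z)|}.
\]

\begin{lemma}\label{lem:shrink}
We have $|f_t(z)-f_t(z')|\ge(1-t)|z-z'|$ for all $z,z'$.
Moreover, $f_t(z)$ is at distance at least $t\ell/4$ from every point of $S^n$ outside the open Voronoi cell of $c(z)$.
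\end{lemma}

\begin{proof}
Write $c=c(z)$, $c'=c(z')$, $\xi=z+tc$, and $\xi'=z'+tc'$.
The choice of nearest points gives $\langle z-z',c-c'\rangle\ge0$, so $|\xi-\xi'|\ge|z-z'|$.
We have $|\xi|^2=1+t^2+2t\langle z,c\rangle$.
The function $z\mapsto\langle z,c(z)\rangle=\max_{e\in\mathcal N}\langle z,e\rangle$ is positive and $1$-Lipschitz.
Hence $1\le|\xi|\le1+t$, and $\big||\xi|-|\xi'|\big|\le t|z-z'|$.
Therefore
\[
(1+t)^2|f_t(z)-f_t(z')|^2\ge|\xi|\,|\xi'|\,|f_t(z)-f_t(z')|^2=|\xi-\xi'|^2-(|\xi|-|\xi'|)^2\ge(1-t^2)|z-z'|^2.
\]
This implies the first claim.

For any $e\in\mathcal N\setminus\{c\}$ we have $\langle z,c-e\rangle\ge0$, and so
\[
\Big\langle f_t(z),\frac{c-e}{|c-e|}\Big\rangle\ge\frac{t\langle c,c-e\rangle}{(1+t)|c-e|}=\frac{t|c-e|}{2(1+t)}\ge\frac{t\ell}4.
\]
A point outside the open cell of $c$ has nonpositive inner product with $c-e$ for some such $e$.
This gives the second claim.
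\end{proof}

\subsection{Proofs of Theorem~\ref{thm:persistent} and Corollary~\ref{cor:codim}}

\begin{proof}[Proof of Theorem~\ref{thm:persistent}]
Let $\delta=\pi-r$ be small.
Put
\[
\eta=\delta^{3/2},\qquad\ell=\kappa\,\delta^{1/2},\qquad\varepsilon=8\delta/\ell,\qquad\Delta=2\sin\tfrac{\delta-2\eta}2,
\]
where $\kappa>0$ depends only on $n$ and is chosen below.
For $a>0$, let $X(a)$ be the complex on $S^n$ whose simplices are the finite sets in which $|z+z'|\ge a$ for all $z,z'$.
Then $X(\Delta)=\vr{S^n}{r+2\eta}$.
Since $(1-2\varepsilon)\Delta=\delta-O(\delta^{3/2})$, we can choose $C_n$ so that $X((1-2\varepsilon)\Delta)\subseteq\vr{S^n}{r'}$.

Rounding to a centrally symmetric finite set, as in Section~\ref{sec:compare}, gives an odd map from $\vrm{S^n}{r}$ to a finite invariant subcomplex $K\subset X(\Delta)$.
Its composite with $K\to\vrm{S^n}{r'}$ is equivariantly homotopic to the inclusion, by the linear homotopy.
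So it suffices to show that $K\hookrightarrow X((1-2\varepsilon)\Delta)$ induces zero on $Q$.

By Lemma~\ref{lem:shrink}, each $f_t$ with $0\le t\le\varepsilon$ is an odd simplicial map $K\to X((1-\varepsilon)\Delta)$.
For nearby values of $t$, these maps are contiguous in $X((1-2\varepsilon)\Delta)$.
So the inclusion $f_0$ is equivariantly homotopic to $f_\varepsilon$ in that complex.

For each pair $\pm c$ in $\mathcal N$, let $K_c$ be the subcomplex of $K$ induced on the vertices $z$ with $c(z)=\pm c$.
Then $K$ is a subcomplex of the join $Z$ of all the $K_c$.
The set $\{z:c(z)=c\}$ can be partitioned into $k$ sets $E_1,\ldots,E_k$ of diameter at most $\delta/2<\Delta$, where $k$ is independent of $c$ and
\[
k\le\gamma_n(\ell/\delta)^n=\gamma_n\kappa^n\delta^{-n/2}.
\]
Here and below, $\gamma_n$ and $\gamma_n'$ are positive constants depending only on $n$.
No simplex of $K_c$ meets both $E_i$ and $-E_i$.
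Sending $\pm E_i$ to the $i$-th pair of vertices of a cross-polytope therefore gives an odd map $K_c\to S_w^{k-1}$.
Hence $w^k\in I_{\Z/2}(K_c)$.

In the union of the boundaries of the Voronoi cells, choose a maximal centrally symmetric set $\mathcal E$ with mutual distances at least $2\delta$.
Every point of $S^n$ is within $2\ell$ of such a boundary, and hence within $3\ell$ of $\mathcal E$.
So $\mathcal E$ contains at least $\gamma_n'\ell^{-n}=\gamma_n'\kappa^{-n}\delta^{-n/2}$ antipodal pairs.
We choose $\kappa$ so small that this number is at least $k$.
Then $k$ of these pairs span the boundary $S_w^{k-1}$ of a cross-polytope in $X(\Delta)$.

We have $\varepsilon\ell/4=2\delta\ge\Delta$.
By Lemma~\ref{lem:shrink}, vertices $z,z'$ of different factors of $Z$ satisfy
\[
|f_\varepsilon(z)+f_\varepsilon(z')|=|f_\varepsilon(z)-f_\varepsilon(-z')|\ge2\delta.
\]
Likewise $|f_\varepsilon(z)+e|\ge2\delta$ for all $e\in\mathcal E$.
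Thus $f_\varepsilon$ factors through odd maps
\[
K\hookrightarrow Z\hookrightarrow Z*S_w^{k-1}\longrightarrow X((1-2\varepsilon)\Delta).
\]
By Lemma~\ref{lem:join}, it induces zero on $Q$.
This proves the theorem for $G=\Z/2$.

Now let $G=S^1$ or $S^3$, let $j=\deg(u)$, and let $W$ be a $G$-space.
The fiber of $EG\times_{\Z/2}W\to EG\times_GW$ is $G/\{\pm1\}=\R\mathrm P^{j-1}$.
The classes $1,w,\ldots,w^{j-1}$ restrict to a basis of its cohomology.
By the Leray--Hirsch theorem,
\begin{equation}\label{eq:LH}
H^*_{\Z/2}(W)=\bigoplus_{i=0}^{j-1}w^i\,H^*_G(W),
\end{equation}
and $u$ corresponds to $w^j$.
So a class in $H^*_G(W)$ that is a polynomial in $w$ is a polynomial in $u$.
The theorem for $G$ follows from the theorem for $\Z/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:codim}]
Let $X=\vrm{S^n}{r}$, and suppose that the codimension is a finite number $m$.
Then $H^*_G(X)$ is generated by $m+1$ elements over $\F[u]$.
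By~\eqref{eq:LH}, $H^*_{\Z/2}(X)$ is generated by $m+1$ elements over $\F[w]$.
So the kernel and the cokernel of multiplication by $w$ both have dimension at most $m+1$.
The Gysin sequence gives $\beta(X)\le2(m+1)$, and we apply Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Near the scale $\pi$, the Vietoris--Rips filtration of $S^n$ has two levels of structure.
If short changes of scale are ignored, then its $\Z/2$-equivariant cohomology is that of an increasing sequence of spheres, as for the circle.
For $n\ge2$, however, the individual spaces in the filtration have Betti numbers that tend to infinity.
This growth is detected by fixed sets of rotations whose order is comparable to $1/(\pi-r)$.
We close with some questions that our methods leave open.

\begin{question}
What is the true growth rate of $\beta(\vro{S^2}{r})$?
Is it faster than every power of $1/(\pi-r)$?
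Our proof uses the fixed set of only one cyclic group, so it may miss most of the cohomology.
\end{question}

\begin{question}
Does Theorem~\ref{thm:main} hold with rational coefficients, or at odd primes?
How much of the growth comes from $2$-torsion?
\end{question}

\begin{question}
For each $n\ge2$, what is the supremum of the scales at which $\vrm{S^n}{r}$ is homotopy equivalent to a sphere?
By Theorem~\ref{thm:main}, it is less than $\pi$.
\end{question}

\begin{question}
Does the inclusion in Theorem~\ref{thm:persistent} factor through a sphere, up to $\Z/2$-homotopy?
Can the exponent $3/2$ be replaced by $2$?
\end{question}

\end{document}
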